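# Black-hole lasing in Bose-Einstein condensates: analysis of the seeding of the dynamical instability in the passage through threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how a black-hole laser starts when its cavity is formed slowly in a stable condensate. The existing post-adiabatic description excludes the moment at which the flow becomes unstable, so it cannot fix the state of the lasing mode. We follow the Bogoliubov field of a flat-profile flow, continuum included, through that threshold and through the later onset of oscillations, with error bounds. The amplified density is one Gaussian variable times a profile determined by static data. The vacuum contribution to that variable is independent of the ramp rate and of the shape of the cavity. For symmetric cavities, the density correlation function is the gain times a residue of the static response. Once the mode oscillates, the vacuum produces beats with a reproducible phase. The deterministic, thermal, and technical seeds are also obtained in closed form. They generate the same pattern as the vacuum, but scale with different powers of the ramp rate.

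## I. INTRODUCTION

Hawking radiation [1] has a sonic counterpart [2] that can be produced in flowing Bose-Einstein condensates [3]. When a supersonic region is enclosed between two horizons, the radiation can amplify itself [4]. In a static flow, this black-hole lasing (BHL) is described by complex eigenfrequencies of the Bogoliubov–de Gennes (BdG) operator [5,6]. Growth of the density and of the density correlation function (DCF) was reported in Ref. [7]. Later work attributed that signal to a classical undulation, its shot-to-shot fluctuations, and the radiation it stimulates [8–10]. Identifying BHL therefore requires knowing what seeds the instability in a setup that changes in time.

Gomez Llorente and Plata [11] addressed this question with a post-adiabatic model. They showed that nonadiabatic corrections to the mean field are amplified by the unstable modes. They also argued that the density and the DCF grow with different laws, and that only classical noise produces oscillations in the DCF. Their analysis is restricted to times at which no mode changes its stability, and it assumes an adiabatically followed vacuum of the unstable modes. They left open what happens to the fluctuations when the system enters the unstable region.

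Other parts of the problem are known. Michel and Parentani found that a lasing mode is born at zero frequency and only later becomes oscillatory [12], and they studied the nonlinear growth of the mean density [13]. Muñoz de Nova and Sols simulated suddenly formed cavities and derived scaling laws in the strength of the quantum fluctuations [14]. Anglin solved the passage of two isolated bosonic modes through an instability [15]. Slow passage through a bifurcation is well understood for a classical variable driven by white noise [16]. To our knowledge, no earlier work determines the amplitude of the lasing signal in a condensate that is swept through threshold.

Here we determine it. Consider a flow with density $n$, velocity $v$, asymptotic sound speed $c_0$, and healing length $\xi=\hbar/mc_0$. We show that the amplified vacuum is equivalent to placing in the threshold mode a Gaussian number of atoms with variance

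$$\langle\delta N^2\rangle=\frac{2\,n\xi}{1+v^2/c_0^2}.\tag{1}$$

Neither the ramp rate nor the shape of the cavity appears. We also obtain the absolute DCF and the mean density, including the phase of their oscillations. Both criteria of Ref. [11] change when the threshold is included: the two observables share one growth law, and the vacuum does produce oscillations.

The paper is organized as follows. Section II defines the model. Section III solves the passage through threshold. The density and the DCF are obtained in Sec. IV, and classical noise is treated in Sec. V. Section VI applies the results to two explicit cavities, and Sec. VII gives the conclusions. The static facts that we use are proved in the Appendix.

## II. THE MODEL SYSTEM

We use the one-dimensional flat-profile model [12,14,17] in the Bogoliubov approximation, with $\hbar=m=c_0=1$. For $t\le0$, the condensate $\Psi_0\propto\sqrt n\,e^{ivx}$ is uniform and subsonic. We take $0<v<1$ and write $\kappa=\sqrt{1-v^2}$. The coupling $g$ and the potential $V_{ex}$ then vary with the slow time $s=\epsilon t$:

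$$c^2=gn=1-w(x,s),\qquad V_{ex}+gn=\text{const}+V_1(x,s).\tag{2}$$

The function $w$ forms the cavity. The mismatch $V_1$ deforms the flow and is kept to first order. Both are real, vanish at $s=0$, and vanish outside a bounded interval $I$, which also contains the observation region. They are smooth functions of $s\in[0,s_f]$ with values in $L^\infty(I)$, so sharp edges are allowed.

With $\hat\Psi=\Psi_0(1+\hat\rho/2+i\hat\theta)$ and $\hat j=v\hat\rho+\partial_x\hat\theta$, the BdG equations read

$$\partial_t\hat\rho=-\partial_x\hat j,\qquad \partial_t\hat j=-2v\,\partial_x\hat j-\partial_x(H_s\hat\rho+V_1),\qquad H_s=-\tfrac14\partial_x^2+c^2-v^2.\tag{3}$$

The relative density fluctuation of the uniform flow is

$$\hat\rho_{in}=\int\frac{dk}{\sqrt{2\pi n}}\sqrt{\frac{|k|}{2b}}\;\hat a_k\,e^{ikx-i\omega_kt}+\text{h.c.},\qquad b=\sqrt{1+k^2/4},\quad \omega_k=vk+|k|b.\tag{4}$$

The initial state is thermal in the frame of the fluid, with temperature $0\le T\le1$. The case $T=0$ is the vacuum. Eliminating $\hat j$ gives the exact equation

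$$\hat\rho(t)=\hat\rho_{in}(t)+\int_0^tK(t-t')\,[w\hat\rho-V_1](t')\,dt',\tag{5}$$

where $K(\tau)$ is the Fourier multiplier $e^{-ivk\tau}(k/b)\sin(kb\tau)$. We regard it as an operator on $L^2(I)$ and write $\langle f,h\rangle=\int fh\,dx$. The Appendix shows that $\|K(\tau)\|\le Ce^{-2\gamma\tau}$ for some $\gamma>0$. Its Laplace transform $\chi_0$, and the density response $\chi$ of the frozen cavity, are

$$\chi_0(z)=\frac{k^2}{(z+ivk)^2+k^2b^2},\qquad \chi(z,s)=[1-\chi_0(z)w]^{-1}\chi_0(z).\tag{6}$$

The first expression holds for $\operatorname{Re}z>0$. Both operators are continued to $\operatorname{Re}z>-\gamma$.

A pole $z$ of $\chi$ is a mode that evolves as $e^{zt}$. At a simple pole the residue is $\sigma\otimes\tilde\sigma$, where

$$\sigma=\chi_0w\sigma,\qquad\tilde\sigma=\chi_0^{T}w\tilde\sigma,\qquad-\langle w\tilde\sigma,\chi_0'w\sigma\rangle=1.\tag{7}$$

We make three assumptions, all of which concern frozen cavities.

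**(i)** The bottom $E(s)$ of the spectrum of $H_s$ is positive for $s<s_c$, with $E(s_c)=0$ and $E'(s_c)<0$.

**(ii)** At $s_c$, the only pole on the imaginary axis is $z=0$. This excludes an accidental trapped mode inside the continuum.

Let $\varphi>0$ be the ground state of $H_{s_c}$, normalized by $\int\varphi\,dx=1$. As shown in the Appendix, a simple real pole $z(s)$ crosses zero at $t_c=s_c/\epsilon$. At that time,

$$\sigma=\varphi,\qquad\tilde\sigma=\frac{\varphi}{\eta},\qquad\eta=\frac{1+v^2}{2},\qquad r\equiv\frac{dz}{dt}=\frac{\epsilon}{\eta}\int\varphi^2\,\partial_sw\,dx>0.\tag{8}$$

We call $r$ the ramp rate.

**(iii)** For $s_c<s\le s_f$, the pole $z(s)$ lies strictly to the right of $-\gamma$ and of all other poles except $z^*$, and $\int_{s_c}^s\operatorname{Re}z\,ds'>0$. It is simple except at no more than one point $s_*$. There it forms a double pole with a second real pole $z_-$, and $q=(z-z_-)^2/4$ has a simple zero. Beyond $s_*$ we have $z_-=z^*$ and $\operatorname{Im}z>0$.

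Assumption (iii) holds automatically as long as $H_s$ has only one nonpositive eigenvalue. The merger at $s_*$ is the onset of oscillations found in Ref. [12]. For the standard step cavity, the Appendix verifies all three assumptions, merger included, in the parameter range given in Sec. VI.

We fix the normalization of $\sigma$ by $\sigma(s_c)=\varphi$ and by the transport condition

$$\langle w\tilde\sigma,\chi_0'\,\partial_s(w\sigma)\rangle+\tfrac12\frac{dz}{ds}\,\langle w\tilde\sigma,\chi_0''\,w\sigma\rangle=0.\tag{9}$$

At $s_*$ we require $q^{1/4}\sigma$ to be continuous, taking $\arg q=\pi$ for $s>s_*$. With $\Delta+i\vartheta=\int_{t_c}^tz\,dt'$, the amplified profile is

$$F(x,t)=\begin{cases}e^{\Delta}\,\sigma(x,s),& s<s_*,\\[2pt] 2e^{\Delta}\operatorname{Re}[e^{i\vartheta}\sigma(x,s)],& s>s_*.\end{cases}\tag{10}$$

If there is no merger, the first line always applies. The results below hold for small $\epsilon$, uniformly at the observation times

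$$t_c<t\le s_f/\epsilon,\qquad e^{2\Delta(t)}\ge1/\epsilon,\qquad|s-s_*|\ge d,\tag{11}$$

where $d>0$ is any fixed number. The symbols $C$ and $\nu$ denote positive constants independent of $\epsilon$, $t$, $n$, and $T$.

## III. NONADIABATIC APPROACH TO A FLOW THAT CROSSES THE LASING THRESHOLD

### A. The homogeneous equation

At threshold the lasing eigenvalue touches the phonon continuum, so the usual adiabatic theorem does not apply to the BdG operator. We avoid this difficulty with the forcing-function representation of Volterra equations [18]. The state at time $t$ is the density signal $\phi(\tau)$ that the sources accumulated so far will produce at time $t+\tau$.

Let $\mathcal X$ be the space of continuous functions $\phi:[0,\infty)\to L^2(I)$ with $e^{\gamma\tau}\phi(\tau)\to0$, normed by $\sup_\tau e^{\gamma\tau}\|\phi(\tau)\|$. Define $\mathcal C\phi=\phi(0)$, $\mathcal Bf=K(\cdot)f$, and

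$$\mathcal L(s)=\partial_\tau+\mathcal B\,w(s)\,\mathcal C.\tag{12}$$

Let $U(t,t')$ be the propagator of $\mathcal L(\epsilon t)$. The solution of Eq. (5) is

$$\hat\rho(t)=\hat\rho_{in}(t)+\int\mathcal G(t,t')[w\hat\rho_{in}-V_1](t')\,dt',\qquad\mathcal G=\mathcal C\,U\,\mathcal B,\tag{13}$$

with $\mathcal G=0$ outside $0\le t'\le t$.

The shift $S(t)=e^{t\partial_\tau}$ has norm at most $e^{-\gamma t}$. By the Appendix, $S(u)\mathcal B$ is compact and norm continuous for $u>0$. Hence

$$e^{t\mathcal L}-S(t)=\int_0^tS(u)\,\mathcal Bw\,\mathcal C\,e^{(t-u)\mathcal L}\,du$$

is compact. The theory of quasi-compact semigroups [19] then gives, for each $\beta>-\gamma$, two facts. The spectrum of $\mathcal L$ in $\operatorname{Re}z\ge\beta$ consists of finitely many eigenvalues of finite multiplicity. On the complementary spectral subspace, $e^{t\mathcal L}$ has growth exponent less than $\beta$.

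Since $\mathcal C(z-\partial_\tau)^{-1}\mathcal B=\chi_0(z)$, these eigenvalues are the poles of $\chi$. The right and left eigenvectors are

$$\mathsf e(\tau)=\int_0^\infty e^{-zu}K(\tau+u)w\sigma\,du,\qquad\tilde{\mathsf e}(\phi)=\int_0^\infty e^{-zu}\langle w\tilde\sigma,\phi(u)\rangle\,du.$$

They satisfy $\mathcal C\mathsf e=\sigma$ and $\tilde{\mathsf e}\mathcal B=\langle\tilde\sigma,\cdot\rangle$. The conditions $\tilde{\mathsf e}(\mathsf e)=1$ and $\tilde{\mathsf e}(\partial_s\mathsf e)=0$ are the normalization in Eq. (7) and Eq. (9). The lasing pole is now an isolated eigenvalue on both sides of the threshold.

We need an adiabatic estimate of the type introduced by Kato and extended by Nenciu and Rasche [20]. On a closed interval of slow times, let $P(s)$ be the spectral projection on an isolated finite group of poles, possibly empty, and let $Q=1-P$. Suppose that the remaining poles obey $\operatorname{Re}z<\beta(s)$, with $\beta>-\gamma$ continuous. Put $W=\exp\int_{t'}^t\beta\,dt''$. The propagator $U_a$ of $\mathcal L+\epsilon[P',P]$ satisfies $U_aP(s')=P(s)U_a$. We write $Y=U_aP$ and $Z=U_aQ$.

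For each $s$, choose $\tau$ such that $\|e^{\tau\mathcal L}Q\|\le\frac14e^{\tau\beta}$. Over that bounded time, $U_a$ differs from the frozen evolution by $O(\epsilon)$. Thus $\|Z(t'+\tau,t')\|\le W/2$ for $s'$ near $s$ and $\epsilon$ small. Covering the interval with finitely many such neighborhoods and concatenating gives $\|Z\|\le CWe^{-\nu(t-t')}$.

Suppose now that $\|Y\|\le MW$, with $M\ge1$. Take an exact solution of unit initial norm. Let $y_P$ and $y_Q$ be the norms of its two components, divided by $W$. In the identity $U=U_a-\epsilon\int U_a[P',P]U$, the commutator $[P',P]=QP'P-PP'Q$ is off-diagonal. Therefore

$$y_Q\le Ce^{-\nu(t-t')}+C\epsilon\sup y_P.$$

The $P$ component differs from its evolution under $Y$, in the same weighted norm, by at most

$$CM\epsilon\int y_Q\,dt\le CM\epsilon\,(1+\sup y_P),$$

because the interval lasts $O(1/\epsilon)$. For small $\epsilon M$ this gives $\sup y_P\le CM$, and so

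$$\|U-Y\|\le CW\big[\epsilon M^2+e^{-\nu(t-t')}\big].\tag{14}$$

Choose $s_0<s_c$ such that $z$ is simple, dominant, and negative on $[s_0,s_c)$, and put $t_0=s_0/\epsilon$. Take $P=\mathsf e\otimes\tilde{\mathsf e}$ and $\beta=z$, so that $M=O(1)$. For $s_0\le s'\le s\le s_*-d$, Eq. (14) gives

$$U(t,t')\mathcal B=e^{\Delta(t)-\Delta(t')}\big[\mathsf e(s)\otimes\tilde\sigma(s')+O\big(\epsilon+e^{-\nu(t-t')}\big)\big].\tag{15}$$

### B. The onset of oscillations

Fix $s_1=\epsilon t_1$ slightly below $s_*$. On $[s_1,s_f]$, let $P$ project on the pair $z,z_-$, and take $\beta=\operatorname{Re}z$. Use a real basis of its range transported by $[P',P]$, and remove the factor $\exp\int\frac12(z+z_-)\,dt$. Then $Y$ is the propagator of a real system

$$\epsilon\frac{dy}{ds}=\begin{pmatrix}a_1&a_2\\a_3&-a_1\end{pmatrix}y,\qquad a_1^2+a_2a_3=q.$$

Since the zero of $q$ is simple, the matrix does not vanish at $s_*$. We can therefore order the basis so that $a_2(s_*)\ne0$. For $q<0$, $a_2\neq0$ automatically. Thus $a_2$ has no zero on the interval if $s_1$ is close enough to $s_*$.

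The substitution $y_1=|a_2|^{1/2}\psi$, $y_2=(\epsilon y_1'-a_1y_1)/a_2$ gives

$$\epsilon^2\psi''=(f+\epsilon^2q_2)\psi,\qquad f=q+\epsilon q_1,\qquad q_1=a_2(a_1/a_2)',\tag{16}$$

where $q_2$ is smooth and $f$ has one simple zero $s_\epsilon$.

We use Olver's turning-point theorem [21]. With $\frac23\zeta^{3/2}=\int_s^{s_\epsilon}\sqrt f\,ds'$, it provides the solutions $(\zeta/f)^{1/4}\mathrm{Ai}(\epsilon^{-2/3}\zeta)$ and $(\zeta/f)^{1/4}\mathrm{Bi}(\epsilon^{-2/3}\zeta)$. The errors in them and in their derivatives are $O(\epsilon)$ times the corresponding Airy envelopes. Three consequences follow.

First, the vectors $(\psi,\epsilon\psi')$ are bounded by their exponential factors, and their determinant is of order $\epsilon^{1/3}$. Hence $M=C\epsilon^{-1/3}$, and the error $\epsilon M^2$ in Eq. (14) is $O(\epsilon^{1/3})$.

Second, away from $s_*$ each solution carries an extra factor $\epsilon^{1/6}$. Hence $\|U(t,t_1)\|\le Ce^{\Delta(t)-\Delta(t_1)}$ for $s\ge s_*+d$.

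Third, the initial value $\mathsf e(s_1)$ agrees, up to $O(\epsilon)$, with a multiple of the Ai solution. By the asymptotics of Ai, the form $f^{-1/4}\exp(\epsilon^{-1}\int\sqrt f)$ continues past the turning point to twice its real part, with $\arg f=\pi$.

To identify the continued solution, note that

$$\epsilon^{-1}\int\sqrt f=\epsilon^{-1}\int\sqrt q+\int\frac{q_1}{2\sqrt q}+O(\epsilon^{1/2}).$$

The vector that multiplies $\exp(\epsilon^{-1}\int\sqrt q)$ is therefore

$$|a_2|^{1/2}q^{-1/4}\exp\Big(\int\frac{q_1}{2\sqrt q}\Big)\Big(1,\ \frac{\sqrt q-a_1}{a_2}\Big).$$

This is an eigenvector with eigenvalue $\sqrt q$. Its derivative is annihilated by the left eigenvector $(\sqrt q+a_1,\,a_2)$, and its product with $q^{1/4}$ is continuous. It thus represents $\mathsf e(s)$ with the normalization of Sec. II. For $s\ge s_*+d$ we conclude that

$$F_\epsilon(t)\equiv e^{\Delta(t_1)}\,\mathcal C\,U(t,t_1)\,\mathsf e(s_1)=F(t)+O(\epsilon^{1/3}e^{\Delta}).\tag{17}$$

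For $s<s_*$ we put $F_\epsilon=F$.

### C. The source term

Let $u=t'-t_c$. We now show that only sources acting in a window $|u|\sim r^{-1/2}$ matter:

$$\mathcal G(t,t')=\frac{e^{-ru^2/2}}{\eta}\,F_\epsilon(t)\otimes\varphi+e^{\Delta(t)}\mathcal E(t'),\tag{18}$$

$$\int\|\mathcal E\|\,dt'\le C,\qquad\Big(\int\|\mathcal E\|^2dt'\Big)^{1/2}\le C\epsilon^{1/4}.\tag{19}$$

The assumptions imply $\Delta(t')\ge\nu\epsilon u^2$ for $s_0\le s'\le s_f$.

Consider first $s<s_*$ and $t'\ge t_0$. In Eq. (15), insert $\Delta(t')=ru^2/2+O(\epsilon^2|u|^3)$ and $\tilde\sigma(s')=\varphi/\eta+O(\epsilon|u|)$. The error is at most

$$C(\epsilon+\epsilon|u|+\epsilon^2|u|^3)\,e^{-\nu\epsilon u^2},$$

which satisfies Eq. (19).

Two further errors are the transient $e^{-\Delta(t')-\nu(t-t')}$ and the part of the Gaussian with $t'>t$. If $s-s_c\ge\epsilon^{1/3}$, both are smaller than any power of $\epsilon$. Otherwise $z\le\nu/2$ up to time $t$, and $\Delta(t)=r(t-t_c)^2/2+O(1)$. The two errors are then bounded by $e^{-\Delta(t)-\nu(t-t')/2}$ and $Ce^{-\Delta(t)-r(t'-t)^2/2}$. Since $e^{-\Delta(t)}\le\epsilon^{1/2}$, both satisfy Eq. (19).

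For $s'<s_0$, no pole has $\operatorname{Re}z>0$. Equation (14) with $P=0$ gives $\|U(t_0,t')\|\le Ce^{\beta s_0/\epsilon}$ for every constant $\beta>0$. For small $\beta$, the factor $e^{-\Delta(t_0)}\le e^{-\nu(s_c-s_0)^2/\epsilon}$ makes the contribution of these times exponentially small.

For $s>s_*$, apply the preceding estimates, which hold in $\mathcal X$, at time $t_1$, and propagate them with $U(t,t_1)$. Sources with $t'>t_1$ contribute at most $C\epsilon^{-1/3}e^{-\Delta(t')}$ to $\mathcal E$, which is exponentially small. This proves Eqs. (18) and (19).

The same estimates give $\|\mathcal G\|\le Ce^{\Delta(t)-\nu\epsilon u^2}$. Any smooth function of $s'$ that multiplies $\mathcal G$ can therefore be replaced by its value at $s_c$, with an error that also satisfies Eq. (19).

## IV. THE EFFECTS OF THE THRESHOLD ON THE DENSITY AND ON THE NONLOCAL DENSITY CORRELATION FUNCTION

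### A. The fluctuations

For a real function $h(x,t')$ supported in $x\in I$, Eq. (4) gives

$$\Big\langle\Big(\iint h\,\hat\rho_{in}\Big)^2\Big\rangle=\frac1n\int\frac{dk}{2\pi}\frac{|k|}{2b}\coth\frac{|k|b}{2T}\,\Big|\iint h\,e^{ikx-i\omega_kt'}\Big|^2\le\frac Cn\iint h^2.\tag{20}$$

For the inequality, note that the weight is bounded and that $|d\omega_k/dk|\ge1-v$. Then apply the Cauchy–Schwarz inequality in $x$ and Parseval's identity in $t'$.

Define the Hermitian Gaussian variable

$$\hat A=\frac1\eta\int_{-\infty}^{\infty}dt'\,e^{-r(t'-t_c)^2/2}\,\langle w(s_c)\varphi,\hat\rho_{in}(t')\rangle.\tag{21}$$

Since $w(s_c)\varphi=(\kappa^2-\frac14\partial_x^2)\varphi$, its Fourier transform has squared modulus $\kappa^4+O(k^2)$. The Gaussian restricts Eq. (20) to $|k|\lesssim\sqrt r$. At $T=0$, up to a relative error $O(r)$,

$$\langle\hat A^2\rangle=\frac{\kappa^4}{n\eta^2}\sum_\pm\frac1{2r}\int_0^\infty k\,e^{-(1\pm v)^2k^2/r}\,dk=\frac{2}{n(1+v^2)}.\tag{22}$$

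The density $n\hat A\varphi$ contains $\delta\hat N=n\hat A$ atoms, so this is Eq. (1). At $T>0$ the variance is larger.

Let $\bar\rho=\langle\hat\rho\rangle$, and insert Eq. (18) into Eq. (13). By Eqs. (19) and (20), the term with $\mathcal E$ has rms value at most $C\epsilon^{1/4}n^{-1/2}e^\Delta$. The direct term $\hat\rho_{in}(t)$ has rms value at most $Cn^{-1/2}$, which is smaller by Eq. (11). Together with Eq. (17), this proves our main result.

*Under assumptions (i)–(iii), at all the times (11),*

$$\hat\rho(x,t)-\bar\rho(x,t)=\hat A\,F(x,t)+\hat R(x,t),\tag{23}$$

*and, for every real $h\in L^2(I)$, the rms value of $\langle h,\hat R(t)\rangle$ is at most $C\epsilon^{1/4}\langle\hat A^2\rangle^{1/2}e^{\Delta}\|h\|$.*

The connected DCF of the relative density is consequently

$$G(x,x',t)=\langle\hat A^2\rangle\big[F(x,t)F(x',t)+O(\epsilon^{1/4}e^{2\Delta})\big],\tag{24}$$

with the error measured in the operator norm on $L^2(I)$.

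The cancellation of $r$ in Eq. (22) has a simple origin. A slower ramp collects noise for a longer time, but from lower frequencies, where the vacuum spectrum vanishes linearly. The two effects compensate exactly.

For a cavity symmetric under $x\to-x$, the transport can be integrated. Write $\check\sigma(x)=\sigma(-x)$. Then $\tilde\sigma=\check\sigma/\mathcal N$, with $\mathcal N=-\langle w\check\sigma,\chi_0'w\sigma\rangle$. The form $\langle\check f,\chi_0h\rangle$ is symmetric in $f$ and $h$, so Eq. (9) says that $d\mathcal N/ds=0$. Hence $\mathcal N=\eta$.

This value persists beyond $s_*$, because $q^{1/4}\sigma$ and $2q^{1/2}\mathsf e\otimes\tilde{\mathsf e}=(\mathcal L-z_-)P$ are both continuous there. Therefore $\sigma(x)\sigma(x')=\eta\operatorname{Res}\chi(x,-x')$ throughout. At $T=0$ and $s<s_*$, Eq. (24) becomes

$$G(x,x',t)\simeq\frac{e^{2\Delta(t)}}{n}\operatorname*{Res}_{z=z(s)}\chi(z,s;x,-x').\tag{25}$$

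The history of the ramp enters only through the gain.

For $s>s_*$ and any cavity, Eq. (24) reads

$$G\simeq2\langle\hat A^2\rangle e^{2\Delta}\Big\{\operatorname{Re}[\sigma(x)\sigma^*(x')]+\operatorname{Re}[e^{2i\vartheta}\sigma(x)\sigma(x')]\Big\}.\tag{26}$$

The first term has the form obtained in Refs. [6,11]. The second term is absent for the vacuum assumed there, but here it has the same size as the first. The vacuum supplies only one real random amplitude, fixed while the mode is still nonoscillatory. The later oscillation therefore has the same phase in every run, up to a sign, and survives the average.

### B. The mean density

Equations (13), (18), and (19) give

$$\bar\rho=\bar A\,F+O(\epsilon^{-1/4}e^\Delta),\qquad\bar A=-\frac1\eta\sqrt{\frac{2\pi}r}\int\varphi\,V_1(x,s_c)\,dx.\tag{27}$$

A generic mismatch thus gives a seed that increases as the ramp slows down.

In the setting of Ref. [11], the potential is chosen to support a smooth family of stationary flows. To first order in the deformation, this means $V_1=-H_s\rho_{ad}$, with $\rho_{ad}$ smooth in $s$ and decaying at infinity. The integral in Eq. (27) then vanishes, and we need the next order.

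Put $f=w\rho_{ad}-V_1=(\kappa^2-\frac14\partial_x^2)\rho_{ad}$. The difference $\bar\rho-\rho_{ad}$ obeys Eq. (5) with $V_1=0$ and with $\hat\rho_{in}$ replaced by

$$\int_0^tK(\tau)f(s-\epsilon\tau)\,d\tau-\chi_0(0)f(s)=\epsilon\,\chi_0'(0)\,\partial_sf+O(\epsilon^2+\epsilon e^{-\gamma t}).$$

Using Eq. (18) and Eq. (A2) of the Appendix, we obtain $\bar\rho=\rho_{ad}+\bar AF+O(\epsilon^{3/4}e^\Delta)$, where

$$\bar A=-\frac{\sqrt{2\pi/r}}{1+v^2}\iint\varphi(x)\,[1-v\operatorname{sgn}(x-x')]^2\,\partial_t\rho_{ad}(x',t_c)\,dx\,dx'.\tag{28}$$

This is the value of the nonadiabatic seed whose amplification was identified in Ref. [11].

If the cavity and the deformation are symmetric, Eq. (28) reduces to $n\bar A=-\sqrt{2\pi/r}\,\dot N$. Here $\dot N=n\int\partial_t\rho_{ad}\,dx$ is the rate at which the stationary flow gains atoms at threshold. At $T=0$,

$$\frac{\bar A^2}{\langle\hat A^2\rangle}=\frac{\pi(1+v^2)\,\dot N^2}{n\,r}.\tag{29}$$

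This ratio is proportional to $\epsilon$, so for such tuned ramps slowing down favors the quantum seed.

In both cases the amplified mean density is a constant times $F$. Its square and the DCF therefore have the same time dependence.

## V. THE EFFECT OF THE THRESHOLD ON THE CLASSICAL NOISE

### A. Noise in the system preparation

Thermal phonons are already included in Eq. (23). Keeping the thermal factor in the calculation of Eq. (22) gives, again with relative error $O(r)$,

$$\langle\hat A^2\rangle=\frac{1}{n(1+v^2)^2}\sum_\pm(1\mp v)^2\,\Phi\Big(\frac{(1\pm v)T}{\sqrt r}\Big),\qquad\Phi(\theta)=2\int_0^\infty y\,e^{-y^2}\coth\frac y{2\theta}\,dy.\tag{30}$$

Since $\Phi(0)=1$ and $\Phi(\theta)\simeq2\sqrt\pi\,\theta$ for large $\theta$, the vacuum dominates when $T\ll\sqrt r$. In the opposite limit,

$$\langle\hat A^2\rangle\simeq\frac{4\sqrt\pi\,\kappa^2\,T}{n(1+v^2)^2\sqrt r}.$$

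The power $r^{-1/2}$ is the usual one for a bifurcation driven by white noise [16].

A relative change $\delta_n$ in the atom number changes $gn$ by $\delta_n(1-w)$. To first order, it acts as a mismatch $V_1=-\delta_nw$. Averaging Eq. (27) over runs adds to the variance of the amplitude the term

$$\frac{2\pi\kappa^4}{\eta^2r}\,\langle\delta_n^2\rangle.\tag{31}$$

This is the present counterpart of the atom-number mechanism of Ref. [9].

### B. Technical noise

If $V_1$ varies from run to run, Eq. (27) adds the variance $2\pi\operatorname{Var}(\int\varphi V_1\,dx)/\eta^2r$, with $V_1$ evaluated at $s_c$.

All these sources multiply the same profile $F$. Neither the spatial pattern nor the beats can identify the seed. The dependence on the ramp rate, after the known factor $F(x)F(x')$ has been divided out, does distinguish the following cases.

| Seed | Squared amplitude |
|---|---|
| Nonadiabatic lag of a tuned flow, Eq. (28) | $\propto r$ |
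| Vacuum, Eq. (22) | $2/[n(1+v^2)]$, independent of $r$ |
| Thermal phonons with $T\gg\sqrt r$, Eq. (30) | $\propto r^{-1/2}$ |
| Mismatch or atom-number noise, Eqs. (27) and (31) | $\propto r^{-1}$ |

## VI. ANALYTICAL RESULTS FOR TWO CAVITIES

### A. The step cavity

Let $w=\mu(s)$ for $|x|<L/2$ and $w=0$ elsewhere, with $\mu'>0$. Let $c_2$ be the inner sound speed, and put $p^2=\mu-\kappa^2=v^2-c_2^2$. The first two eigenvalues of $H_s$ cross zero at the known thresholds [12]

$$pL=\arctan(\kappa/p),\qquad pL=\arctan(\kappa/p)+\pi/2.\tag{32}$$

At the first one, $\varphi\propto\cos2px$ inside the cavity, and Eq. (8) gives

$$r=\frac{p^2\kappa^2(\mu L+\kappa)}{\mu^2(1+v^2)}\,\frac{d\mu}{dt}.\tag{33}$$

The Appendix proves (i)–(iii) between the two thresholds for all $v$ and $L$.

Suppose in addition that $c_2^2\ge0$ and $p\le3\kappa/2$ at the second threshold. The latter inequality follows from the former whenever $v\le4/5$. The Appendix then proves that the merger $s_*$ occurs exactly at the second threshold, and that (iii) holds on an interval beyond it. For these cavities all our results, including the beats of Eq. (26), hold without any unverified spectral assumption.

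### B. A point cavity

The constant in Eq. (25) can be checked independently with $w=\lambda(t)\delta(x)$, where $\lambda=\kappa+\dot\lambda t$ at all times. This idealization lies outside our assumptions. It can be solved at any rate $\dot\lambda$ by the Laplace method of Demkov and Osherov [22].

Put $D(z)=1/\chi_0(z;0,0)$, which satisfies $D(0)=\kappa$ and $D\sim\sqrt z$ at large $z$. Define $\Sigma(z)=\dot\lambda^{-1}\int_0^z(D-\kappa)\,dz'$. For an incoming wave $e^{z_0t}$ with $z_0=-i\omega$, the density at the cavity obeys $[D(\partial_t)-\lambda]\rho=D(z_0)e^{z_0t}$. Substitution verifies the retarded solution

$$\rho(t)=\frac{D(z_0)\,e^{\Sigma(z_0)}}{\dot\lambda}\int_{z_0}^\infty e^{zt-\Sigma(z)}\,dz.\tag{34}$$

The segment from $z_0$ to $0$ gives a bounded term. The growing part of every wave is therefore a multiple of the same function $\int_0^\infty e^{zt-\Sigma}dz$.

The vacuum spectrum is $\operatorname{Im}\chi_0/\pi n$, and $d\operatorname{Re}\Sigma/d\omega=-|D|^2\operatorname{Im}\chi_0/\dot\lambda$. The variance of the coefficient is thus the integral of a total derivative:

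$$\frac1{\pi n\dot\lambda^2}\int_0^\infty|D|^2\operatorname{Im}\chi_0\;e^{2\operatorname{Re}\Sigma}\,d\omega=\frac1{2\pi n\dot\lambda}.$$

At late times, the saddle point $D(z)=\lambda(t)$ gives $\int_0^\infty e^{zt-\Sigma}dz\simeq\sqrt{2\pi\dot\lambda/D'(z)}\;e^\Delta$. Hence $G\simeq e^{2\Delta}/nD'(z)$. Since $\chi=1/(D-\lambda)$, this is Eq. (25), recovered here without assuming a slow ramp.

## VII. CONCLUDING REMARKS

The state of a slowly formed black-hole laser is decided in a time of order $r^{-1/2}$ around threshold. Including that interval turns the post-adiabatic picture of Ref. [11] into a prediction with no free amplitude and with controlled errors. The vacuum seed is given by Eq. (1) and does not involve the surface gravities of the horizons. The mean density and the DCF share one profile, and oscillations in the DCF are compatible with a purely quantum origin. What identifies the vacuum is the absolute size of the seed and its independence of the ramp rate.

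The results have three limitations. They belong to the Bogoliubov approximation, so the amplified density must remain small, which requires $n\xi\gg e^{2\Delta}$. They concern flat-profile flows and their first-order deformations, and so do not describe the moving-step experiment of Ref. [7]. Finally, they apply while the first lasing mode is the fastest growing one. The competition with later modes in long cavities remains open.

## APPENDIX: DESCRIPTION OF THE STATIC SCENARIO

### 1. The response of the uniform flow

With $\omega_\pm=vk\pm kb$, the multiplier of $K(\tau)$ is

$$\frac{k}{2ib}\big(e^{-i\omega_-\tau}-e^{-i\omega_+\tau}\big).$$

It is bounded by 2, so $K$ is bounded and strongly continuous.

On the real axis $(kb)'\ge\max(1,|k|)$, and $(kb)''$ is bounded for $|\operatorname{Im}k|\le1$. Since $v<1$, there is a strip $|\operatorname{Im}k|\le k_0$ in which $\pm\operatorname{Re}\omega_\pm'\ge\nu(1+|\operatorname{Re}k|)$. For smooth test functions supported in $I$, move the $\omega_\pm$ term to the line $\operatorname{Im}k=\mp k_0$. There $\operatorname{Im}\omega_\pm\le-\nu k_0(1+|\operatorname{Re}k|)$.

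For $\tau>0$, the kernel of $K(\tau)$ on $I\times I$ is therefore continuous and bounded by $C\tau^{-1}e^{-\nu k_0\tau}$. This proves exponential decay, compactness, and norm continuity for $\tau>0$. The properties of $S(u)\mathcal B$ used in Sec. III A follow by the Arzelà–Ascoli theorem.

On the same contours,

$$\chi_0(z)=\frac{k}{2ib}\Big[\frac1{z+i\omega_-}-\frac1{z+i\omega_+}\Big].$$

Hence $\chi_0(0)=(\kappa^2+k^2/4)^{-1}$, and

$$\begin{aligned}\chi_0'(0)&=\frac1{2ib}\Big[\frac1{(k+i0)(b-v)^2}-\frac1{(k-i0)(b+v)^2}\Big]\\&=-\chi_0(0)^2\Big[\pi(1+v^2)\,\delta(k)+2iv\,\mathrm{p.v.}\frac1k\Big].\end{aligned}\tag{A1}$$

For $f_i=(\kappa^2-\frac14\partial_x^2)h_i$ supported in $I$, with $h_i$ decaying, this reads

$$\langle f_1,\chi_0'(0)f_2\rangle=-\frac12\iint h_1(x)\,[1-v\operatorname{sgn}(x-x')]^2\,h_2(x')\,dx\,dx'.\tag{A2}$$

### 2. Characterization of the poles

From the form of $\chi_0(0)$, $z=0$ is a pole exactly when $H_s$ has a zero eigenvalue. At $s_c$, Eq. (A2) gives $-\langle w\varphi,\chi_0'(0)w\varphi\rangle=\eta\ne0$. The right and left eigenvectors of $\mathcal L$ thus have nonzero product, and the pole is simple. First-order perturbation theory gives $dz/ds=\langle\tilde\sigma,(\partial_sw)\sigma\rangle$. This proves Eq. (8).

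The number of poles in $\operatorname{Re}z>0$, counted with multiplicity, is at most the number of negative eigenvalues of $H_s$. This is a standard energy argument [23], which runs as follows.

The generalized eigenvectors of those poles give solutions of Eq. (5) with no sources and with lower limit $-\infty$. Through Eq. (6), they extend to finite-energy solutions of the frozen Eq. (3) on the whole line, which decay as $t\to-\infty$. The energy $\int(|j|^2+\rho^*H_s\rho)\,dx$ is conserved, so it vanishes on all of them.

If the dimension of this space exceeded the number of negative eigenvalues, some nonzero solution would have $\rho(0)$ orthogonal to every negative eigenvector. Zero energy would force $j=0$ and $H_s\rho=0$ at $t=0$. The solution would then be stationary, which contradicts its decay.

In particular, there are no unstable poles for $s\le s_c$. While $H_s$ has only one nonpositive eigenvalue, the pole born at $s_c$ is the only unstable one. It is then simple and real, and it cannot return to zero. This proves (iii) in that range.

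### 3. The step cavity

Assumption (i) is immediate, and both thresholds in Eq. (32) have $pL<\pi$. We first show that a pole $z=-i\omega$ with $\omega>0$ requires $pL>\pi$. This gives (ii), and the same property at the second threshold.

Place the cavity at $[0,L]$ and let $f=w\sigma$. The number $\int f^*\chi_0f=\int w|\sigma|^2$ is real. The anti-Hermitian part of $\chi_0(-i\omega)$ is the nonnegative multiplier $(\pi|k|/2b)\,\delta(\omega-\omega_k)$. Therefore the Fourier transform $f_k$ vanishes at the two real roots of

$$D_0(k)=k^4/4+\kappa^2k^2+2\omega vk-\omega^2.$$

Call the other two roots $k_R$ and $k_R^*$, with $\operatorname{Im}k_R>0$.

Define $\Theta$ by $\Theta_k=f_k/D_0$, so that $\sigma=-\Theta''$. It is proportional to $e^{ik_R^*x}$ for $x<0$ and to $e^{ik_Rx}$ for $x>L$. With $D_1=D_0-\mu k^2$, the function $D_1(-i\partial_x)\Theta$ vanishes inside the cavity and equals $-\mu\sigma$ outside. Hence

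$$D_1(k)\,\Theta_k=i\mu\Big[\frac{k_R^{*2}\,\Theta(0)}{k_R^*-k}-\frac{k_R^2\,\Theta(L)\,e^{-ikL}}{k_R-k}\Big].$$

The only poles of $\Theta_k$ are $k_R$ and $k_R^*$, and these are not roots of $D_1$. The bracket must therefore vanish at all four roots of $D_1$, with multiplicity. For $\Theta\ne0$, this means that

$$\Xi(k)=e^{ikL}\,\frac{k_R-k}{k_R^*-k}$$

takes the same value at all of them.

We have $|\Xi|<1$ above the real axis and $|\Xi|>1$ below it. Nonreal roots would come in conjugate pairs, so all four roots are real. On the real axis the phase of $\Xi$ has positive derivative, and the fraction contributes less than $2\pi$ to its total increase. The roots are thus distinct, and their spread exceeds $4\pi/L$. Their squares add up to $8p^2$, so the spread is at most $4p$. Hence $pL>\pi$.

We turn to the second threshold, $\mu=\mu_*$, and center the cavity at the origin. The zero mode $\psi$ of $H$ is now odd. Put $N(x)=\int_x^\infty\psi$, and let $u$ be the even decaying solution of $Hu=N$.

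The poles near zero are those $z$ for which $1/\mu$ is an eigenvalue of $\chi_0(z)$ on the cavity. That eigenvalue is simple and analytic in $z$. Because $\int\psi=0$, the singularities of $\chi_0'$ and $\chi_0''$ at $k=0$ drop out through second order. We may therefore apply ordinary perturbation theory to $\chi_0^{-1}-w=H+2ivz/k+z^2/k^2$. The first-order term vanishes by antisymmetry, and the second order gives

$$(\mu-\mu_*)\int_{-L/2}^{L/2}\psi^2\,dx=\alpha z^2+O(z^3),\qquad\alpha=\int N\,(N+4v^2u)\,dx.\tag{A3}$$

We show that $\alpha<0$. Since $c_2^2\ge0$ means $v\ge p$, it suffices to prove $\int N(N+4p^2u)\,dx<0$. Rescale lengths so that $p^2+\kappa^2=1$. Then $\theta=pL\in(\pi/2,\pi)$ satisfies $\sin\theta=p$ and $\cos\theta=-\kappa$.

Inside the cavity, with $y=2px\in[0,\theta]$ and $\psi=\sin y$,

$$N=\frac1{2p\kappa}+\frac{\cos y}{2p},\qquad4p^2u=-\frac2{p\kappa}-\frac{y\sin y}p-\Big(\frac p{\kappa^2}+\frac2p\Big)\cos y.$$

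Outside, with $y=x-L/2\ge0$,

$$N=\frac p{2\kappa}\,e^{-2\kappa y},\qquad4p^2u=\Big(\frac{2p^3}{\kappa^2}\,y-\frac p\kappa-\theta\Big)e^{-2\kappa y}.$$

These expressions solve $Hu=N$, and they match in value and slope at the edge.

Inside, $\cos y\ge-\kappa$ gives $N>0$ and $N+4p^2u\le-p/2\kappa$. The outer integral is a positive multiple of

$$\frac{p}{2\kappa}\Big(\frac{p^2}{\kappa^2}-1\Big)-\theta,$$

which is negative for $p\le3\kappa/2$. Thus $\alpha<0$.

By Eq. (A3), two simple real poles of opposite signs meet at zero when $\mu=\mu_*$ and then become a complex pair. The function $q$ has a simple zero there. The positive pole is the lasing pole, since there is only one unstable pole for $\mu<\mu_*$. For the same reason, no other pole has $\operatorname{Re}z>0$ at $\mu_*$. None lies on the imaginary axis, because $pL<\pi$. The pair is therefore dominant at $\mu_*$, and by continuity (iii) holds on an interval beyond it.
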